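\documentclass[a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem*{setup}{Setup}
\newtheorem{remark}[thm]{Remark}
\newtheorem{exmpl}[thm]{Example}

\newcommand{\G}{\mathcal G}
\newcommand{\OX}{\mathcal O_X}
\newcommand{\Ab}{\mathbf{Ab}}
\newcommand{\D}{\mathbf D}
\newcommand{\Mod}{\text{\rm-Mod}}
\newcommand{\op}{\mathrm{op}}
\DeclareMathOperator{\QCoh}{QCoh}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\fun}{fun}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\Alm}{Alm}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\im}{im}
\let\mc\mathcal

\begin{document}
\title{Definability in Grothendieck categories}
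\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a definable Grothendieck category need not be locally finitely presented, which answers a question of Prest and Sl\'avik, and we determine which Grothendieck categories are definable. This happens exactly when the functors to abelian groups which commute with products and direct limits are jointly faithful. Those with exact products are the categories of almost modules attached to surjective universal localizations of rings, and the general ones are their Giraud subcategories closed under direct limits. For quasicoherent sheaves on a quasiseparated scheme, definability does imply local finite presentation.
\end{abstract}

\maketitle

Definable categories are the natural setting for purity, the Ziegler spectrum and the model theory of additive structures \cite{P}. Every locally finitely presented Grothendieck category is definable, and this is how categorical purity is usually made available for sheaves. The converse was stated in \cite[3.6]{P2}. Prest and Sl\'avik \cite{PS} reported a gap in the proof and left the statement as an open question. They also raised the possibility of a scheme $X$ for which $\OX\Mod$ or $\QCoh(X)$ is definable without being locally finitely presented.

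We show that the converse is false. Let $k$ be a field and
\[ R=k\langle x,y\rangle/(x-x^2y). \]
The Gabriel quotient of $R\Mod$ by the modules annihilated by $x$ is definable, but it has a non-zero projective generator with no non-zero finitely generated subobject (Theorem \ref{example}).

The example comes from a description of all definable Grothendieck categories. Theorem \ref{criterion} says that a Grothendieck category is definable as soon as its functors to $\Ab$ commuting with products and direct limits detect non-zero morphisms. It also gives an internal criterion, in terms of fixed points of compact endomorphisms. Theorem \ref{fp} shows what survives of \cite[3.6]{P2}: a non-zero definable Grothendieck category has a non-zero finitely presented object, and it is locally finitely presented if it is locally finitely generated. For an idempotent ideal $I$ of a ring $R$, we prove that the category of almost modules is definable if and only if $R\to R/I$ is a universal localization, if and only if the corresponding instance of the telescope conjecture holds (Theorem \ref{almost}). Every definable Grothendieck category is a localization of one of these (Theorem \ref{structure}). Section \ref{section-sheaves} returns to schemes. There we exclude counterexamples for $\OX\Mod$ in general and for $\QCoh(X)$ with $X$ quasiseparated; we do not decide the case of $\QCoh(X)$ for other schemes.

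The closest earlier work is that of Martini, Parra, Saor\'in and Virili \cite[\S\S7, 8]{MPSV}. They characterize the \emph{locally finitely presented} categories of almost modules by one-sided annihilators of morphisms $1-e$ with $e$ in the ideal, and relate this to the telescope conjecture. Their condition is one-sided, whereas definability turns out to be left-right symmetric, and our example exploits this difference. A similar asymmetry is known for trace ideals of projective modules \cite{HP}, and the relation $x=x^2y$ is a constant version of those in Whitehead's construction of projective modules \cite{W}. The link between idempotent ideals and the telescope conjecture goes back to Keller \cite{Ke} and Krause \cite{Kr}. Compact morphisms come from the theory of continuous and dualizable categories \cite{JJ,Ra,LLS}. The idea of treating $1-e$ like a Fredholm operator is borrowed from functional analysis, and appears in categorical form in \cite{CS}.

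\begin{setup}
All functors are additive, and modules are left modules. The letter $\G$ stands for a Grothendieck category, and $(M,N)$ abbreviates $\Hom(M,N)$. Recall that $\G$ has enough injectives and is locally $\kappa$-presentable for all large regular cardinals $\kappa$.
\end{setup}

\begin{defn}
A category is \emph{definable} if it is equivalent to a full subcategory of the modules over a small preadditive category which is closed under products, direct limits and pure submodules. We call any functor commuting with products and direct limits \emph{definable}, whether or not its domain is known to be a definable category. We write $\fun(\G)$ for the category of definable functors $\G\to\Ab$.
\end{defn}

Products and direct limits are exact in $\Ab$, so $\fun(\G)$ is closed under finite sums, kernels and cokernels of natural transformations.

\begin{defn}
An object $M$ of $\G$ is \emph{finitely generated} if it is not a directed union of proper subobjects, and \emph{finitely presented} if $(M,-)$ commutes with direct limits. The category is \emph{locally finitely generated} (\emph{presented}) if it has a generating set of such objects.
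\end{defn}

\section{Relation between definable functors and compact morphisms}

In the absence of finitely presented objects, we put finiteness conditions on morphisms.

\begin{defn}
Let $u\colon Z\to M$ be a morphism of $\G$.
\begin{enumerate}
\item We say that $u$ is \emph{compact} if, for every morphism $f\colon M\to\varinjlim N_i$ to a direct limit, $fu$ factors through some $N_i\to\varinjlim N_i$.
\item We say that $u$ is \emph{finitary} if $(u,-)\colon(M,-)\to(Z,-)$ factors through an object of $\fun(\G)$. By the Yoneda lemma, this means that $u=\beta(\xi)$ for some $F\in\fun(\G)$, $\xi\in F(M)$ and $\beta\colon F\to(Z,-)$.
\end{enumerate}
We say that $\G$ has \emph{enough finitary morphisms} if every object is the sum of the images of the finitary morphisms into it.
\end{defn}

Both classes are ideals: they are closed under addition and under composition with arbitrary morphisms on either side. A finitary morphism is compact, because $fu=\beta(F(f)\xi)$ and $F(f)\xi$ comes from some $F(N_i)$.

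The object $K$ in the next lemma is Auslander's defect of $F$ \cite{A}.

\begin{lemma}\label{presentation}
Every $F\in\fun(\G)$ is a quotient of a representable functor, and admits a transformation $\beta\colon F\to(K,-)$ such that $\beta_E$ is injective for every injective object $E$. The category $\fun(\G)$ is skeletally small.
\end{lemma}
\begin{proof}
Suppose at first only that $F$ commutes with products and $\kappa$-directed colimits, where $\G$ is locally $\kappa$-presentable. Consider the pairs $(P,\xi)$, with $P$ in a representative set of $\kappa$-presentable objects and $\xi\in F(P)$. Every element of every $F(M)$ is the image of one of these $\xi$. Let $Y=\prod_{(P,\xi)}P$ and let $\eta\in F(Y)$ have components $\xi$. Then $\eta$ defines an epimorphism $(Y,-)\to F$.

Its kernel commutes with products and $\lambda$-directed colimits for large $\lambda$, so the same argument applies to it. We get $d\colon Y\to Y'$ and an exact sequence
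\[ (Y',-)\xrightarrow{(d,-)}(Y,-)\to F\to0. \]
Put $K=\ker d$. Restriction to $K$ induces $\beta\colon F\to(K,-)$. For $E$ injective the sequence $(Y',E)\to(Y,E)\to(K,E)$ is exact, so $\beta_E$ is injective.

Finally, $\eta$ itself comes from a $\kappa$-presentable object $P$. So every definable functor is a quotient of one of a set of functors $(P,-)$. Since it is determined by its restriction to the $\kappa$-presentable objects, there is only a set of isomorphism classes.
\end{proof}

For an endomorphism $e$ of an object $Y$ we put
\[ \Fix(e)=\ker(1-e),\qquad F_e(M)=(Y,M)\big/\{f(1-e)\mid f\in(Y,M)\}. \]

\begin{lemma}\label{fredholm}
Let $e\colon Y\to Y$ be compact. Then $F_e$ is definable and $\coker(1-e)$ is finitely presented. Every $b\colon Z\to Y$ with $eb=b$ is finitary.
\end{lemma}
\begin{proof}
For a directed system $(N_i)$, precomposition with $e$ acts on both sides of the comparison map
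\[ c\colon\varinjlim(Y,N_i)\to(Y,\varinjlim N_i). \]
It annihilates $\coker c$ by the definition of compactness. If $f\colon Y\to N_i$ becomes zero in the limit, then $Y$ is the directed union of the kernels of the induced maps $Y\to N_j$, and $e$ factors through one of these kernels. So $e$ annihilates $\ker c$ too.

Thus $1-e$ acts invertibly on $\ker c$ and $\coker c$. By the snake lemma, $c$ induces isomorphisms on the kernels and on the cokernels of the action of $1-e$. In other words, $(\coker(1-e),-)$ and $F_e$ commute with direct limits. They clearly commute with products. If $(1-e)b=0$, then $(b,-)$ factors through $F_e$.
\end{proof}

\begin{lemma}\label{quotient}
Let $u\colon Z\to M$ and $v\colon Z'\to\ker u$ be both compact (both finitary). Then the induced morphism $\bar u\colon Z/\im v\to M$ is compact (finitary).
\end{lemma}
\begin{proof}
In the compact case, take $f\colon M\to\varinjlim N_i$ and lift $fu$ to $g_i\colon Z\to N_i$. Let $g_j$, $j\geq i$, be the induced maps. Then $\ker u$ is the directed union of the subobjects $\ker u\cap\ker g_j$. Hence some $g_j$ vanishes on $\im v$, and it induces a lift of $f\bar u$.

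In the finitary case, write $u=\beta(\xi)$ with $\beta\colon F\to(Z,-)$, and factor $(v,-)$ as $(\ker u,-)\to F'\to(Z',-)$, with $F$ and $F'$ definable. The kernel $F''$ of the composite
\[ F\xrightarrow{\beta}(Z,-)\to(\ker u,-)\to F' \]
is definable, and $\xi\in F''(M)$. Moreover, $\beta$ maps $F''$ into the subfunctor $(Z/\im v,-)$ of $(Z,-)$, and sends $\xi$ to $\bar u$.
\end{proof}

\begin{lemma}\label{enough}
Suppose that $\G$ has enough finitary morphisms.
\begin{enumerate}
\item Every object $M$ is the limit of a directed system $(Z_i)$ for which all the maps $u_i\colon Z_i\to M$ are finitary.
\item Every $F\in\fun(\G)$ is a quotient of $F_e$ for some compact endomorphism $e$.
\item A morphism is compact if and only if it is finitary, if and only if it has the form $ab$, where $eb=b$ for a compact endomorphism $e$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Choose an epimorphism $p\colon\bigoplus_{s\in S}Z_s\to M$ with finitary components. For finite $T\subseteq S$, its restriction to $Z_T=\bigoplus_{s\in T}Z_s$ is finitary; let $K_T$ be the kernel of this restriction. The pairs $(T,L)$, where $L$ is the image of a finitary morphism into $K_T$, are directed by inclusion. The union of all the $L$ is $\bigcup_TK_T=\ker p$. Hence $M=\varinjlim Z_T/L$, and each $Z_T/L\to M$ is finitary by Lemma \ref{quotient}.

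(2) Let $\eta\in F(Y)$ define an epimorphism $(Y,-)\to F$. By (1) there are a compact $u\colon Z\to Y$ and $\zeta\in F(Z)$ with $\eta=F(u)\zeta$. In turn, $\zeta=F(g)\eta$ for some $g\colon Y\to Z$. Then $e=ug$ is compact and $F(1-e)\eta=0$, so the epimorphism factors through $F_e$.

(3) A compact morphism to $M$ factors through one of the $u_i$ in (1), so it is finitary. Let $u=\beta(\xi)$ be finitary. By (2) we may take $F=F_e$. Then $\xi$ is the class of some $a\colon Y\to M$, and $\beta$ is precomposition with some $b$ satisfying $(1-e)b=0$. So $u=ab$. Conversely, such a morphism $ab=aeb$ is compact.
\end{proof}

\section{Definability and finite presentation}

We first show that closure under pure submodules is automatic for Grothendieck categories. We use the familiar device of reduced powers. Some care is needed because kernels in $\G$ need not be kernels of modules.

\begin{lemma}\label{pure}
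Let $\G$ be a full subcategory of the modules over a small preadditive category, closed under isomorphisms, products and direct limits. If $\G$ is a Grothendieck category, then it is closed under pure submodules.
\end{lemma}
\begin{proof}
Let $A$ be a pure submodule of $M\in\G$. Write $M/A=\varinjlim_{i\in J}C_i$ with $C_i$ finitely presented modules, and let $M_i$ be the pullback of $M\to M/A$ to $C_i$. Then $M=\varinjlim M_i$, and by purity there are retractions $M_i\to A$.

For a module $B$ put $B^*=\varinjlim_{i\in J}\prod_{j\geq i}B$. This is an exact functor on modules, and the diagonal is a natural embedding $\delta_B\colon B\to B^*$. The functor takes $\G$ to $\G$. It also preserves the kernels of $\G$, since products and direct limits in $\G$ do so.

The maps $M_i\to\prod_{j\geq i}A$ with components $M_i\to M_j\to A$ induce a map $\rho\colon M\to M^*$, which has image in $A^*$ and agrees with $\delta_M$ on $A$. Put $g=\delta_M-\rho$. Then $g$ vanishes on $A$. Conversely, if $g(m)=0$, then $\delta_{M/A}(m+A)=0$, so $m\in A$.

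Let $h\colon K\to M$ be the kernel of $g$ in $\G$. As a map of modules, it has image in $A$. The map $g^*$ vanishes on $A^*$, so $g^*\rho=0$. Since $h^*$ is the kernel of $g^*$ in $\G$, we have $\rho=h^*\rho'$ for some $\rho'\colon M\to K^*$.

For $m\in A$ we get $\delta_M(m)=h^*\rho'(m)$. The class of $m$ in the module $M/h(K)$ is therefore killed by $\delta_{M/h(K)}$, which shows that $h(K)=A$. Furthermore,
\[ h^*\rho'h=\rho h=\delta_Mh=h^*\delta_K. \]
As $h^*$ is monic in $\G$, we have $\rho'h=\delta_K$, so $h$ is injective. Thus $A\cong K\in\G$.
\end{proof}

\begin{thm}\label{criterion}
The following are equivalent for a Grothendieck category $\G$:
\begin{enumerate}
\item $\G$ is definable.
\item For every morphism $f\neq0$ of $\G$ there is $F\in\fun(\G)$ with $F(f)\neq0$.
\item $\G$ has enough finitary morphisms.
\item Every object $M$ is the sum of the subobjects $a(\Fix(e))$, where $e\colon Y\to Y$ is compact and $a\colon Y\to M$ is arbitrary.
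\end{enumerate}
\end{thm}
\begin{proof}
(1) $\Rightarrow$ (2): Realize $\G$ as a definable subcategory of a module category, and use the functors of evaluation at the objects of the preadditive category.

(2) $\Rightarrow$ (3): Let $M'\subseteq M$ be the sum of the images of all finitary morphisms into $M$. Choose $f\colon M\to E$ with kernel $M'$ and $E$ injective. Let $F\in\fun(\G)$ and take $\beta$ as in Lemma \ref{presentation}. For $\xi\in F(M)$, the morphism $\beta(\xi)$ is finitary, so $\beta(F(f)\xi)=f\circ\beta(\xi)=0$. Since $\beta_E$ is injective, $F(f)=0$. By (2), $f=0$, that is, $M'=M$.

(3) $\Leftrightarrow$ (4) follows from Lemmas \ref{fredholm} and \ref{enough}(3).

(3) $\Rightarrow$ (1): Since $\fun(\G)$ is skeletally small, we can consider the functor
\[ H\colon\G\to\fun(\G)\Mod,\qquad H(M)(F)=F(M). \]
It commutes with products and direct limits. By Lemma \ref{pure}, it is enough to show that $H$ is fully faithful. If $H(f)=0$, then $f\circ\beta(\xi)=\beta(F(f)\xi)=0$ for every finitary morphism $\beta(\xi)$ into the domain of $f$. So $f=0$, and $H$ is faithful.

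Let $\varphi\colon H(M)\to H(N)$ be a morphism, that is, a family of maps $F(M)\to F(N)$ natural in $F$. For a finitary $u=\beta(\xi)\colon Z\to M$ we set
\[ u^\varphi=\beta(\varphi\xi)\colon Z\to N. \]
We check that this depends only on $u$. By passing to the direct sum of two functors, it suffices to show that $\beta(\xi)=0$ implies $\beta(\varphi\xi)=0$. Let $v\colon Z'\to Z$ be finitary, so that $(v,-)$ factors through some $\gamma\colon(Z,-)\to F'$ with $F'$ definable. Then $\gamma\beta$ is a morphism of $\fun(\G)$, whence
\[ \gamma\beta(\varphi\xi)=\varphi(\gamma\beta(\xi))=0. \]
Thus $\beta(\varphi\xi)\circ v=0$. The images of such $v$ sum to $Z$, so $\beta(\varphi\xi)=0$.

The definition gives $(uh)^\varphi=u^\varphi h$ for any morphism $h$ into $Z$. Write $M=\varinjlim Z_i$ with finitary $u_i\colon Z_i\to M$, by Lemma \ref{enough}. The maps $u_i^\varphi$ are compatible, so there is $f\colon M\to N$ with $fu_i=u_i^\varphi$ for all $i$.

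It remains to see that $H(f)=\varphi$. Let $F\in\fun(\G)$ and $\xi\in F(M)$. Then $\xi=F(u_i)\zeta$ for some $i$ and $\zeta\in F(Z_i)$. Let $\tau\colon(Z_i,-)\to F$ correspond to $\zeta$, and write $u_i=\beta(\eta)$ with $\beta\colon F'\to(Z_i,-)$ and $F'$ definable. As $\tau\beta$ is a morphism of $\fun(\G)$,
\[ \varphi\xi=\varphi(\tau\beta(\eta))=\tau\beta(\varphi\eta)=\tau(fu_i)=F(f)\xi. \qedhere \]
\end{proof}

\begin{thm}\label{fp}
Let $\G$ be a definable Grothendieck category.
\begin{enumerate}
\item If $\G$ is locally finitely generated, then it is locally finitely presented.
\item If $\G\neq0$, then $\G$ has a non-zero finitely presented object.
\end{enumerate}
\end{thm}
\begin{proof}
(1) By Theorem \ref{criterion} and the hypothesis, every object is the sum of the images of compact morphisms with finitely generated domains. Each finitely generated object therefore receives a compact epimorphism from a finitely generated object.

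Let $M$ be finitely generated, and choose compact epimorphisms $v\colon Y\to Z$ and $u\colon Z\to M$ with $Y$ and $Z$ finitely generated. Write $\ker(uv)$ as a directed union of finitely generated subobjects $L_i$, and let $\pi_i\colon Y\to Y/L_i$ be the projections. As $M=\varinjlim Y/L_i$, the morphism $u$ lifts to some $t\colon Z\to Y/L_i$. The difference $tv-\pi_i$ becomes zero in the limit and $Y$ is finitely generated, so after increasing $i$ we have $tv=\pi_i$. Hence $\pi_i$ is compact.

Its kernel $L_i$ receives a compact epimorphism, so the identity of $Y/L_i$ is compact by Lemma \ref{quotient}. Lemma \ref{fredholm} with $e=1$ shows that $Y/L_i$ is finitely presented. It maps onto $M$, so the finitely presented objects generate $\G$.

(2) Suppose that $0$ is the only finitely presented object, and let $e\colon Y\to Y$ be compact. By Lemma \ref{fredholm}, $1-e$ is an epimorphism. We claim that $K=\Fix(e)$ is finitely generated. Let $K=\bigcup K_i$ be a directed union. The projection $Y\to Y/K$ factors through $1-e$, so its class in $F_e(Y/K)=\varinjlim F_e(Y/K_i)$ is zero. Hence some projection $Y\to Y/K_i$ has the form $f(1-e)$. It then vanishes on $K$, so $K=K_i$.

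By Theorem \ref{criterion}(4), $\G$ is locally finitely generated. By (1) it is locally finitely presented, and hence zero.
\end{proof}

\section{Definability for almost modules}

\begin{setup}
Let $I$ be an idempotent two-sided ideal of a ring $R$. A module is \emph{almost zero} if $I$ annihilates it, and a map is an \emph{almost isomorphism} if its kernel and cokernel are almost zero. The almost zero modules form a localizing subcategory of $R\Mod$. We denote the quotient by $\Alm(R,I)$, the quotient functor by $q$, and its fully faithful right adjoint by $s$.
\end{setup}

A product of almost isomorphisms is an almost isomorphism. Applying this to the units $M_j\to sqM_j$, we see that $q$ commutes with products. So $q$ is definable, and products in $\Alm(R,I)$ are exact.

\begin{lemma}\label{descent}
Up to isomorphism, the functors $Fq$ with $F\in\fun(\Alm(R,I))$ are precisely the definable functors $R\Mod\to\Ab$ which invert almost isomorphisms.
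\end{lemma}
\begin{proof}
Each $Fq$ has these properties. Conversely, if $\Phi$ has them, then $F=\Phi s$ commutes with products and $Fq\cong\Phi$. Every directed system in $\Alm(R,I)$ is isomorphic to the image under $q$ of a directed system of modules. So $F$ commutes with direct limits too.
\end{proof}

Let $\Sigma$ be a set of maps between finitely generated projective modules. Recall from \cite[Chapter 4]{S} that the \emph{universal localization} $R\to R_\Sigma$ is the initial ring map for which all $R_\Sigma\otimes_R\sigma$, $\sigma\in\Sigma$, are invertible. It is the ring epimorphism whose modules are those $R$-modules $N$ for which all the maps $(\sigma,N)$ are bijective.

For a set $\mc S$ of perfect complexes, let $\mc S^\perp$ consist of the objects of the derived category $\D(R)$ receiving no non-zero map from any shift of an object of $\mc S$. We need two facts from \cite[\S\S1, 2]{N}. Every complex $B$ lies in a triangle $B'\to B\to B''\to B'[1]$, with $B'$ in the localizing subcategory generated by $\mc S$ and $B''\in\mc S^\perp$. Moreover, every map from a perfect complex to such a $B'$ factors through an object of the thick subcategory generated by $\mc S$.

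\begin{thm}\label{almost}
The following are equivalent:
\begin{enumerate}
\item $\Alm(R,I)$ is definable.
\item If $N$ is a module such that $1-A$ acts bijectively on $N^n$ for all $n$ and all $A\in M_n(I)$, then $IN=0$.
\item The projection $R\to R/I$ is a universal localization.
\item The class of complexes with almost zero cohomology is $\mc S^\perp$ for some set $\mc S$ of perfect complexes.
\end{enumerate}
\end{thm}
\begin{proof}
(1) $\Rightarrow$ (2): Let $N$ be as in (2). By Theorem \ref{criterion}, it suffices to show that $\Phi(N)=0$ whenever $\Phi=Fq$ with $F$ definable. By Lemma \ref{presentation}, some $\xi\in\Phi(P)$ defines an epimorphism $(P,-)\to\Phi$. As $\Phi$ commutes with direct limits, we may take the module $P$ finitely presented.

The multiplication $\mu\colon I\otimes_RP\to P$ is an almost isomorphism, so $\xi$ lies in the image of $\Phi(\mu)$. Thus there is $h\colon P\to I\otimes_RP$ such that $e=\mu h$ satisfies $\Phi(e)\xi=\xi$. Take a presentation $P_1\to P_0\to P\to0$ by finitely generated free modules. It stays exact under $I\otimes_R-$, so $h$ lifts to compatible maps $P_i\to I\otimes_RP_i$. Therefore $e$ lifts to compatible endomorphisms $e_i$ of the $P_i$, given by matrices over $I$.

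The maps $(1-e_i,N)$ are bijective, and hence so is $(1-e,N)$ on the kernel $(P,N)$ of $(P_0,N)\to(P_1,N)$. So every element of $\Phi(N)$ has the form $\Phi(f(1-e))\xi$, which is zero.

(2) $\Rightarrow$ (3): Let $\Sigma$ consist of the matrices $1-A$. They act as the identity on almost zero modules. So by (2), the ring epimorphisms $R\to R_\Sigma$ and $R\to R/I$ have the same modules, and are therefore isomorphic.

(3) $\Rightarrow$ (4): If $R/I=R_\Sigma$, let $\mc S$ consist of the cones of the maps in $\Sigma$. A complex $B$ lies in $\mc S^\perp$ exactly when all $(\sigma,H^n(B))$ are bijective, that is, when all $H^n(B)$ are $R/I$-modules.

(4) $\Rightarrow$ (1): Let $\mc C$ be the thick subcategory generated by $\mc S$. For $C\in\mc C$, the functor $\Phi_C=\Hom_{\D(R)}(C,-)$ on modules is definable, since $C$ is perfect. It inverts almost isomorphisms, because $C$ has no non-zero maps to shifts of almost zero modules. Every morphism of $\Alm(R,I)$ is isomorphic to $q(f)$ for a module map $f\colon M\to N$. So by Lemma \ref{descent} and Theorem \ref{criterion}, it is enough to show that $If(M)=0$ if all $\Phi_C(f)$ vanish.

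Take a triangle $B'\to R\to B''\to B'[1]$ as above and let $r\in I$. Since $r$ annihilates $H^0(B'')$, right multiplication by $r$ on $R$ factors through $B'$, and hence through some $C\in\mc C$. For $m\in M$, the map $R\to M$ given by $1\mapsto rm$ therefore factors through $C$. As $\Phi_C(f)=0$, we get $rf(m)=0$.
\end{proof}

Condition (4) is the assertion of the telescope conjecture for the subcategory of $\D(R)$ in question.

\begin{cor}\label{symmetric}
$\Alm(R,I)$ is definable if and only if $\Alm(R^\op,I)$ is.
\end{cor}
\begin{proof}
A ring map inverts a map $\sigma$ of finitely generated projective modules exactly when it inverts the dual $\Hom_R(\sigma,R)$. So condition (3) is left-right symmetric.
\end{proof}

For comparison we record the elementary criterion for local finite generation; see \cite{MPSV} for a fuller treatment.

\begin{lemma}\label{fg}
The finitely generated subobjects of $qR$ are the objects $qL$, where $L$ is a finitely generated left ideal with $IL=L$. The category $\Alm(R,I)$ is locally finitely generated if and only if $I$ is the sum of such left ideals.
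\end{lemma}
\begin{proof}
Every subobject of $qR$ has the form $qL=q(IL)$ for a left ideal $L$, and $qL\subseteq qL'$ if and only if $IL\subseteq L'$. So $q$ gives an order isomorphism, preserving sums, from the left ideals with $IL=L$ to the subobjects of $qR$. If such an $L$ is finitely generated, then so is $qL$. Conversely, $L=\sum_{m\in L}Im$. If $qL$ is finitely generated, then $L=Im_1+\dots+Im_n$ for some $m_i\in L$, and these elements generate $L$. The last assertion holds because $qR=qI$ is a generator.
\end{proof}

\begin{exmpl}
If $I\neq0$ lies in the Jacobson radical, then $N=R$ violates Theorem \ref{almost}(2), so $\Alm(R,I)$ is not definable. This covers the usual almost modules over a non-discrete valuation ring of rank one.

If $R$ is commutative and $\Alm(R,I)$ is definable, apply (2) to $N=(1+I)^{-1}R$. We find that $Rr=Ir$ for all $r\in I$. So $\Alm(R,I)$ is locally finitely presented, by Lemma \ref{fg} and Theorem \ref{fp}.
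\end{exmpl}

We can now describe all definable Grothendieck categories. A \emph{Giraud subcategory} is a full subcategory whose inclusion has an exact left adjoint. We use two classical results. By the Gabriel--Popescu theorem \cite{GP}, if $U$ is a generator of $\G$, then $(U,-)\colon\G\to\End(U)^\op\Mod$ is fully faithful and has an exact left adjoint. By Roos' theorem (\cite{Ro}, see also \cite{Ka}), a Grothendieck category with exact products which satisfies AB6 is equivalent to some $\Alm(R,I)$. Here AB6 says that arbitrary intersections distribute over directed unions of subobjects.

\begin{thm}\label{structure}
A Grothendieck category $\G$ is definable if and only if it is equivalent to a Giraud subcategory, closed under direct limits, of a category $\Alm(R,I)$ for which $R\to R/I$ is a universal localization. It is definable with exact products if and only if it is equivalent to such a category $\Alm(R,I)$ itself.
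\end{thm}
\begin{proof}
The inclusion of such a subcategory is a faithful definable functor. So both ``if'' parts follow from Theorems \ref{almost} and \ref{criterion}.

Let $\G$ be definable. Starting with a generator $U_0$, we define objects $U_n$ recursively. By Lemma \ref{enough}, we can write $U_n=\varinjlim Z_i$ with structure maps $a_ib_i$, where $b_i\colon Z_i\to Y_i$ satisfies $e_ib_i=b_i$ for a compact endomorphism $e_i$ of $Y_i$. Put $U_{n+1}=U_n\oplus\bigoplus_i(Z_i\oplus Y_i)$. Then $U=\bigcup U_n$ is a generator, and all the objects $U_n$, $Z_i$, $Y_i$ are direct summands of it. Let $R=\End(U)^\op$ and let $I$ be the ideal of compact endomorphisms. By construction, $U$ is the sum of the images of the elements of $I$.

Any $r\in I$ has image in some $U_n$. The resulting map $U\to U_n$ is compact, because $U_n$ is a summand of $U$, so it factors through some $a_ib_i$. As $Y_i$ is a summand of $U$, we obtain $a,b,e\in\End(U)$ with
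\[ r=ab,\qquad eb=b,\qquad e\in I. \]
In particular $r=(ae)(eb)$, so $I$ is idempotent. Regard $R$-modules as right $\End(U)$-modules. If $1-e$ acts bijectively on $N$, then $Nr\subseteq Nb=N(1-e)b=0$. So condition (2) of Theorem \ref{almost} holds, and $R\to R/I$ is a universal localization.

Let $T$ be the exact left adjoint of $(U,-)$. The object $T(R/I)$ is the quotient of $U$ by the images of the elements of $I$, so it is zero. Hence $T$ kills all almost zero modules, and $T\cong\bar Tq$ with $\bar T$ exact. By adjunction, $\Hom_R(-,(U,M))$ inverts almost isomorphisms, so each $(U,M)$ lies in the essential image of $s$. It follows that $q(U,-)$ is fully faithful with left adjoint $\bar T$. By the first paragraph of the proof of Lemma \ref{fredholm}, the maps $\varinjlim(U,N_i)\to(U,\varinjlim N_i)$ are almost isomorphisms. So $q(U,-)$ commutes with direct limits, which proves the first assertion.

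For the second, by Roos' theorem and Theorem \ref{almost}, we only need to check AB6. Let $N=\bigcap_j\bigcup_{i\in J_j}M_{ji}$, where each union is directed. A compact morphism into $N$ has, for every $j$, its image in some $M_{j,i_j}$. Since $N$ is the sum of such images, it is the sum of the intersections $\bigcap_jM_{j,i_j}$ over all choices $(i_j)$.
\end{proof}

\section{Example: An algebra with one relation}

In this section $k$ is a field,
\[ R=k\langle x,y\rangle/(x-x^2y)\qquad\text{and}\qquad I=RxR. \]
The ideal $I$ is idempotent, since $x=x\cdot xy$.

Call a word in $x$ and $y$ \emph{reduced} if it does not contain $xxy$ as a segment. The word $xxy$ does not overlap itself. So by the diamond lemma \cite{B}, the rule $xxy\mapsto x$ takes each word $w$ to a unique reduced word $[w]$, and the reduced words form a basis of $R$.

We order words lexicographically from the right. That is, $w<w'$ if $w$ is a proper final segment of $w'$, or if at the first position from the right where they differ, $w$ has $y$ and $w'$ has $x$. This is a total order.

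\begin{lemma}\label{no-ideals}
If $L$ is a finitely generated left ideal of $R$ with $IL=L$, then $L=0$.
\end{lemma}
\begin{proof}
We claim that $[uw]>w$ for every reduced word $w$ and non-empty word $u$. By induction, we may assume that $u$ is a letter. The word $yw$ is reduced, and $yw>w$. For $u=x$, write $w=(xy)^nw'$, where $w'$ does not begin with $xy$. Then $[xw]=xw'$. If $n=0$, this word has $w$ as a proper final segment. If $n>0$, the letter preceding $w'$ is $y$ in $w$ and $x$ in $xw'$. This proves the claim.

Suppose that $L\neq0$ is generated by $v_1,\dots,v_m$, and let $w$ be the least of the finitely many reduced words occurring in these elements. The ideal $I$ is spanned by non-empty words. So every reduced word occurring in an element of $IL=\sum Iv_i$ is greater than $w$. Hence some $v_i$ is not in $IL$, a contradiction.
\end{proof}

\begin{thm}\label{example}
The Grothendieck category $\Alm(R,I)$ is definable, but it is not locally finitely generated, and so not locally finitely presented. More precisely, $qR$ is a non-zero projective generator with no non-zero finitely generated subobject. On the other side, $\Alm(R^\op,I)$ is locally finitely presented.
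\end{thm}
\begin{proof}
The functor
\[ \Phi\colon R\Mod\to\Ab,\qquad \Phi(M)=M/(1-xy)M, \]
is definable. Since $1-xy$ acts as the identity on almost zero modules, the snake lemma shows that $\Phi$ inverts almost isomorphisms. Let $f\colon M\to N$ satisfy $\Phi(f)=0$. Then $f(M)\subseteq(1-xy)N$, and $x(1-xy)=0$ gives $xf(M)=0$. As $f(M)$ is a submodule, it is almost zero, so $q(f)=0$. By Lemma \ref{descent}, $\Phi$ induces a faithful definable functor on $\Alm(R,I)$. This category is therefore definable, by Theorem \ref{criterion}.

The generator $qR$ is non-zero because $x\neq0$. By Lemmas \ref{fg} and \ref{no-ideals}, it has no non-zero finitely generated subobject.

Next we check projectivity. Right multiplication by $x$ is injective on reduced words. So is right multiplication by $y$: it sends a word $w'xx$ to $w'x$, and appends $y$ to any other reduced word. Hence the left ideal $Rxy^n$ is free on $xy^n$. We have $xy^n=x\cdot xy^{n+1}$ and $I=\bigcup_nRxy^n$, so
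\[ \Hom_R(I,M)=\varprojlim\bigl(M\xleftarrow{x}M\xleftarrow{x}\cdots\bigr). \]
These towers satisfy the Mittag-Leffler condition, since $xM=x^2M$. Thus $\Hom_R(I,-)$ is exact. It kills almost zero modules, so
\[ (qR,qM)\cong(qI,qM)\cong\Hom_R(I,sqM)\cong\Hom_R(I,M). \]
Hence $qR$ is projective.

Finally, $I$ is the sum of the cyclic right ideals $L=rxR$, $r\in R$. They satisfy $LI=L$, because $rx=rx\cdot xy$. So $\Alm(R^\op,I)$ is locally finitely generated by Lemma \ref{fg}. It is definable by Corollary \ref{symmetric}, hence locally finitely presented by Theorem \ref{fp}.
\end{proof}

\section{Definability of \texorpdfstring{$\OX\Mod$ and $\QCoh(X)$}{O\_X-Mod and QCoh(X)}}
\label{section-sheaves}

\begin{remark}
For any scheme $X$, the category $\OX\Mod$ is locally finitely presented (cf.\ \cite{PR}). Indeed, it is generated by the extensions by zero of the sheaves $\mc O_U$, with $U$ open affine. These represent the functors of sections over $U$, which commute with direct limits \cite[009F]{Stacks}.
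\end{remark}

The category $\QCoh(X)$ is always Grothendieck \cite[077P]{Stacks}. Here commutativity lets us control the support of $\Fix(e)$ by that of $\coker(1-e)$.

\begin{thm}
Let $X$ be a quasiseparated scheme. Then $\QCoh(X)$ is definable if and only if it is locally finitely presented.
\end{thm}
\begin{proof}
Only the ``only if'' part needs proof. By Theorems \ref{criterion}(4) and \ref{fp}(1), it suffices to show that $\mc K=\Fix(e)$ is a sum of finitely generated subobjects for every compact endomorphism $e$ in $\QCoh(X)$.

The inclusion of an open affine $U\subseteq X$ is quasicompact and separated, so its direct image preserves quasicoherence and direct limits. By adjunction, restriction to $U$ preserves compact morphisms and finitely presented objects. The object $\mc C=\coker(1-e)$ is finitely presented by Lemma \ref{fredholm}. It is therefore a sheaf of finite type, and its support $S$ is closed.

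We claim that $S$ is quasicompact. Let $(V_i)$ be a directed family of open sets covering $S$, and let $\mc J_i$ be the ideal sheaf of the reduced closed subscheme $X\setminus V_i$. Looking at stalks, we see that $\mc C$ is the directed union of the $\mc J_i\mc C$. Hence $\mc C=\mc J_i\mc C$ for some $i$, and $S\subseteq V_i$ by Nakayama's lemma.

Next, let $U$ be an open affine set disjoint from $S$. The compact map $e|_U$ factors as $\alpha\beta$ through a finitely presented $\OX(U)$-module $P$. The map $\beta$ induces isomorphisms
\[ \ker(1-\alpha\beta)\cong\ker(1-\beta\alpha),\qquad \coker(1-\alpha\beta)\cong\coker(1-\beta\alpha), \]
with inverses induced by $\alpha$. So $1-\beta\alpha\colon P\to P$ is surjective. A surjective endomorphism of a finitely generated module over a commutative ring is injective \cite{V}. Hence $\mc K|_U=0$, and $\mc K$ vanishes outside $S$.

Choose a quasicompact open set $W\supseteq S$. Since $W$ is also quasiseparated, $\mc K|_W$ is the union of its quasicoherent subsheaves of finite type \cite[01PG]{Stacks}. Each of these glues with the zero sheaf on $X\setminus S$ to a quasicoherent subsheaf of $\mc K$. The glued sheaves are of finite type and vanish outside the quasicompact set $S$, so they are finitely generated objects of $\QCoh(X)$. Their sum is $\mc K$.
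\end{proof}

\begin{exmpl}
Let $X$ be irreducible and quasiseparated but not quasicompact, for instance infinite-dimensional affine space with the origin removed. The proof above, with $e=1$, shows that a finitely presented object of $\QCoh(X)$ has closed quasicompact support. It therefore vanishes at the generic point. So $\QCoh(X)$ is not locally finitely presented, and hence is not definable.
\end{exmpl}

\end{document}
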